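\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\dashv$}}{\end{proof}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\cro}{\mathrm{cr}}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\CCC}{\mathcal{C}}
\newcommand{\minor}{\preccurlyeq}

\title{Optimal Uniform Orders for\\ Graphs Excluding a Topological Minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The $r$-admissibility is one of the generalised colouring numbers used in the theory of sparse graphs. Kreutzer, Pilipczuk, Rabinovich and Siebertz proved that a graph with no subdivision of $K_k$ has a single vertex order whose $r$-admissibility is at most $\gamma(k)\cdot r$ for all $r$. We construct, in polynomial time, a single order whose $r$-admissibility is both $\Oof(k^2r/\log r)$ and $\Oof(r/\log r)+k^{\Oof(1)}$ for all $r\geq2$. Both factors of the first bound are optimal. The second bound shows that for large $r$ the excluded graph has no influence on the coefficient of $r/\log r$, up to an absolute constant. We disprove the natural common strengthening $\Oof(k^2+r/\log r)$ by determining the maximum $r$-admissibility of graphs of Euler genus $g$, up to a constant factor, for all $g$ and $r$. Finally, on every proper class closed under topological minors, the $r$-admissibility is either bounded or of order $r/\log r$.
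\end{abstract}

\section{Introduction}

A graph is \emph{$d$-degenerate} if its vertices can be listed so that none has more than $d$ neighbours earlier in the list. Replacing edges by short disjoint paths leads to the \emph{$r$-admissibility} $\adm_r(G)$. This is the least $d$ such that, in some order, no vertex sends more than $d$ otherwise disjoint paths of length at most $r$ to earlier vertices. It is closely related to the strong and weak colouring numbers of Kierstead and Yang~\cite{KY}, and like them it characterises classes of bounded expansion~\cite{Zhu,Dv13}.

A good order may depend on $r$. An order that serves all values of $r$ at once is called \emph{uniform}. Kreutzer, Pilipczuk, Rabinovich and Siebertz~\cite{KPRS} showed that graphs excluding $K_k$ as a topological minor have uniform orders of $r$-admissibility at most $\gamma(k)\cdot r$. A linear bound for each $r$ separately is due to Grohe et al.~\cite{GKRSS}. Van den Heuvel and Kierstead~\cite{HK} later found uniform orders for all classes of bounded expansion; see also~\cite{Sie,SCN}.

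The best explicit bound for excluded topological minors that we know of is $\Oof(k^4r)$, given by Siebertz~\cite[Corollary~4.27]{Sie}. For graphs of Euler genus $g\geq1$, a bound of $\Oof(gr)$ follows from~\cite{HOQRS}. For planar graphs the order of growth is known. Nederlof, Pilipczuk and W\k{e}grzycki~\cite{NPW} used coin models to prove the bound $\Oof(r/\log r)$, which matches a construction of Dvo\v{r}\'ak and Siebertz presented in the same paper.

In this paper we determine the optimal form of the theorem of Kreutzer et al. We show that a graph excluding $K_k$ as a topological minor has a uniform order, computable in polynomial time, whose $r$-admissibility is at most
\[
C\cdot\min\Bigl\{\frac{k^2r}{\log(r+1)},\ \ k^C+\frac{r}{\log(r+1)}\Bigr\}
\]
for an absolute constant $C$ (Theorem~\ref{thm:main}). Up to a constant factor, the first term is the smallest valid bound of the form $\gamma(k)f(r)$. Its proof uses no structure theorem, and the case $r=1$ is the theorem of Bollob\'as and Thomason~\cite{BT} and of Koml\'os and Szemer\'edi~\cite{KS} that average degree $Ck^2$ forces a subdivision of $K_k$. The second term says that once $r$ exceeds a polynomial in $k$, the planar bound holds with a constant that does not depend on $k$.

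The lower bounds $\Omega(k^2)$ and $\Omega(r/\log r)$ suggest that the true maximum might be their sum. This is false. We prove that the maximum $r$-admissibility of a graph of Euler genus at most $g$ is
\[
\Theta\Bigl(\sqrt{gr}+\frac{r}{\log(2+r/g)}\Bigr)
\]
for all $g,r\geq1$, again with uniform orders (Theorem~\ref{thm:genus}). It follows that the additive term $k^C$ cannot be lowered to $k^{2+o(1)}$. Finally, using a structure theorem of Dvo\v{r}\'ak~\cite{Dv12}, we find the growth rate of the $r$-admissibility on every proper class closed under topological minors (Corollary~\ref{cor:dichotomy}).

\section{Preliminaries}

\subparagraph*{Notation.}
Graphs are finite and, unless stated otherwise, simple. We follow~\cite{Die} for undefined terms. We write $H\minor^tG$ if $G$ contains a subdivision of $H$. Logarithms are natural, $k\geq2$ is an integer, and the constants hidden in $\Oof$, $\Omega$ and $\Theta$ are absolute.

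A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is $|A\cap B|$. In a tree decomposition $(T,\beta)$, the \emph{adhesion set} of an edge $st$ is $\beta(s)\cap\beta(t)$, and the \emph{adhesion} is the largest size of such a set. The \emph{torso} at $t$ arises from $G[\beta(t)]$ by turning the adhesion sets of the edges at $t$ into cliques.

\subparagraph*{Fans and admissibility.}
Let $v\in S\subseteq V(G)$. A \emph{$v$--$S$ fan} is a family of paths, called \emph{legs}, that lead from $v$ to $S\setminus\{v\}$, have no internal vertex in $S$, and pairwise share only $v$. For a linear order $L$ of $V(G)$, let $\adm_r[G,L,v]$ be the largest number of legs in a $v$--$\{u:u\leq_Lv\}$ fan whose legs have length at most $r$. We put
\[
\adm_r[G,L]=\max_v\adm_r[G,L,v],\qquad \adm_r(G)=\min_L\adm_r[G,L].
\]
Some authors also count the path of length $0$, which adds one to these numbers.

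Suppose that $S\neq\emptyset$ and that every $v\in S$ has a $v$--$S$ fan with $d$ legs of length at most $r$. Then $\adm_r(G)\geq d$, as we see by considering the last vertex of $S$ in any order.

For upper bounds we work with average lengths. Let $S(d,\rho)$ be the set of all $v\in S$ that have a $v$--$S$ fan with exactly $d$ legs, of \emph{average} length at most $\rho$. Keeping the shortest legs shows that $S(d,\rho)\subseteq S(d',\rho)$ for $1\leq d'\leq d$.

\subparagraph*{Inseparable sets.}
A set $S$ is \emph{$p$-inseparable} if no two of its vertices can be separated by deleting at most $p$ other vertices. The relation between fans and inseparable sets was studied by Wei{\ss}auer~\cite{Wei}. We need the following form of it.

\begin{lemma}\label{lem:block}
For every $p$, every non-empty set $S\subseteq V(G)$ has a non-empty $p$-inseparable subset $S'$ such that, for each $v\in S'$, all but at most $2p$ legs of any $v$--$S$ fan end in $S'$.
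\end{lemma}
\begin{proof}
Among the separations $(A,B)$ of order at most $2p$ for which $S':=S\cap(A\setminus B)$ is non-empty, take one with $A\setminus B$ smallest. The pair $(V(G),\emptyset)$ is a candidate. A leg that starts in $S'$ and avoids $A\cap B$ ends in $S'$.

Suppose that a separation $(A',B')$ of order at most $p$ has vertices of $S'$ in both $A'\setminus B'$ and $B'\setminus A'$. By symmetry, assume that $A'\setminus B'$ contains at most $p$ vertices of $A\cap B$. Then $(A\cap A',B\cup B')$ has order at most $2p$ and contradicts our choice.
\end{proof}

\section{An optimal uniform order}

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, given $k$ and a graph $G$ with $K_k\not\minor^tG$, one can compute in polynomial time an order $L$ satisfying
\[
\adm_r[G,L]\leq C\cdot\min\Bigl\{\frac{k^2r}{\log(r+1)},\ \ k^C+\frac{r}{\log(r+1)}\Bigr\}\qquad\text{for all }r\geq1.
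\]
\end{theorem}

\subparagraph*{Construction.}
Let $f(r)$ be the right-hand side, rounded up. As in the greedy algorithm of~\cite{Dv13}, we build $L$ from the back. Let $S$ be the set of vertices not yet placed. We choose a vertex $v\in S$ that lies in none of the sets $S(f(r),r)$, put it in the last free position, and repeat.

If this is always possible, then $L$ satisfies the theorem. Membership in $S(f(r),r)$ is decided by a minimum-cost flow computation with unit vertex capacities. As $f$ is non-decreasing, only the values $r\leq|V(G)|$ need to be tested. Hence the running time is polynomial, with an exponent independent of $k$.

\subparagraph*{Analysis.}
That a suitable vertex always exists follows from two key lemmas. Each says that only a small fraction of $S$ can have a large fan with short legs. The fractions decrease quickly enough to be summed over all scales, and this is what makes the order uniform.

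\begin{lemma}\label{lem:key1}
There is an absolute constant $c_1>0$ such that the following holds. If $K_k\not\minor^tG$, the set $S\subseteq V(G)$ is $8k^2$-inseparable, and $d\geq k^2$, then
\[
\bigl|S\bigl(d,\ c_1(d/k^2)\log(d/k^2)\bigr)\bigr|=\Oof\bigl(k|S|/\sqrt d\,\bigr).
\]
\end{lemma}

\begin{lemma}\label{lem:key2}
There are an absolute constant $c_2>0$ and a number $h=k^{\Oof(1)}$ such that the following holds. If $K_k\not\minor^tG$, $S\subseteq V(G)$ and $d\geq1$, then
\[
|S(d,\ c_2d\log d)|=\Oof\bigl(h^3|S|/\sqrt d\,\bigr).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $S\neq\emptyset$, and take $S'$ from Lemma~\ref{lem:block} with $p=8k^2$. Let $C'$ be a large constant. Apply Lemma~\ref{lem:key1} to $S'$ for all powers of two $d\geq C'k^2$, and Lemma~\ref{lem:key2} for all powers of two $d\geq C'h^6$. The sizes of the resulting sets add up to $\Oof(|S'|/\sqrt{C'})$. Hence some $v\in S'$ lies in none of them.

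Suppose that $v\in S(D,r)$ with $D\geq32k^2$. At least half of the legs of the witnessing fan end in $S'$, so $v\in S'(d,2r)$ for a power of two $d\geq D/4$. By the choice of $v$, either $d<C'k^2$ or $2r>c_1(d/k^2)\log(d/k^2)$. In both cases $D=\Oof(k^2r/\log(r+1))$. Likewise, either $d<C'h^6$ or $2r>c_2d\log d$, and so $D=\Oof(h^6+r/\log(r+1))$. For large $C$ this gives $D<f(r)$, so the construction can choose $v$.
\end{proof}

Both key lemmas are proved by showing that fans must overlap heavily. Suppose that a $v$--$S$ fan $F_v$ with $d$ legs is fixed for each $v$ in a set $B\subseteq S$. The \emph{load} $\ell_B(x)$ of a vertex $x$ is the number of $v\in B$ such that $x$ is an internal vertex of a leg of $F_v$. We call $x$ \emph{shared} if $\ell_B(x)\geq2$. For $\lambda\geq1$, we measure the overlap by
\[
\Phi_\lambda(B)=\sum_{x\in V(G)}\min\bigl\{\ell_B(x)(\ell_B(x)-1),\ \lambda^2\bigr\}.
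\]
In particular, $\Phi_1(B)$ is the number of shared vertices. The next lemma is a sampling argument in the style of Clarkson and Shor~\cite{CS}. It turns overlap into length and is the source of the logarithm.

\begin{lemma}\label{lem:sampling}
Let $A\subseteq S(d,\rho)$, and fix a witnessing fan for each $v\in A$. Let $\varphi(j)$ be the minimum of $\Phi_\lambda(B)$ over the $j$-element sets $B\subseteq A$. Then
\[
3\lambda d\rho\geq\sum_{j=1}^{|A|}\frac{\varphi(j)}{j^2}.
\]
\end{lemma}
\begin{proof}
Let $n=|A|\geq1$. For a random $j$-element set $B\subseteq A$, the expectation of $\ell_B(x)(\ell_B(x)-1)$ is at most $(j\ell_A(x)/n)^2$. Hence
\[
\varphi(j)/j^2\leq\sum_x\min\{\ell_A(x)^2/n^2,\ \lambda^2/j^2\}.
\]
Fix $x$ with $\ell_A(x)>0$ and put $t=\lambda n/\ell_A(x)\geq1$. Summed over all $j$, the terms belonging to $x$ give at most $\lambda^2/t+\lambda^2\sum_{j>t}j^{-2}\leq3\lambda^2/t=3\lambda\ell_A(x)/n$. Finally, $\sum_x\ell_A(x)\leq nd\rho$.
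\end{proof}

\section{Short fans in inseparable sets}

In this section we prove Lemma~\ref{lem:key1}. Throughout, $K_k\not\minor^tG$ and $S$ is $8k^2$-inseparable. Two paths \emph{cross} if they have a common internal vertex, and $\cro(\PP)$ is the number of crossing pairs in a family $\PP$.

We first prove a crossing lemma. It allows each path to cross about $k^2$ others, so it cannot be obtained by passing to a family of disjoint paths. Instead we show that two classical arguments tolerate crossings. These are Mader's contraction argument~\cite{Mad} and the argument of Robertson and Seymour~\cite{RS13} for linking a set to a clique minor. The latter is applied to copies of the branch vertices, as in~\cite{GM,EW}.

\begin{lemma}\label{lem:crossing}
There is an absolute constant $\kappa$ such that the following holds. Let $R\subseteq V(G)$, and let $\PP$ be a family of paths, each with two distinct ends in $R$, at least one end in $S$, and no internal vertex in $R\cup S$. If no two of these paths have the same pair of ends, then
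\[
|\PP|\leq\kappa k^2|R|+\cro(\PP)/k^2.
\]
\end{lemma}
\begin{proof}
Let $\kappa$ be a large even integer; the hidden constants in this proof do not depend on it. Suppose that the inequality fails. While some path crosses at least $k^2$ others, delete it. More than $\kappa k^2|R|$ paths remain. In particular, $|S|\geq2k$. Choose $K\subseteq S$ with $|K|=2k$, and delete the at most $2k|R|$ paths with an end in $K$.

Put $\Lambda=\kappa k^2/2$. We are left with more than $\Lambda|R|$ paths, all in $G-K$. For each of them, the set $N[P]$ consisting of $P$ and the paths that cross it has at most $k^2$ elements. In particular, each vertex is internal to at most $k^2$ paths.

A \emph{system} is a non-empty simple graph of the following kind. Its vertices, called \emph{nodes}, are disjoint connected vertex sets of $G-K$. Each of its edges, called a \emph{link}, is a remaining path that joins the two nodes and has no internal vertex in any node. Links may cross.

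\begin{claim}\label{cl:dense}
There is a system with $N\geq\kappa k^2/16$ nodes in which at least $aN/32$ links leave every set of $a\leq N/2$ nodes.
\end{claim}
\begin{claimproof}
The singletons of $R\setminus K$ give a system with at least $\Lambda$ times as many links as nodes. Take such a system with as few nodes as possible, and delete links until the ratio is exactly $\Lambda$.

For a link $P$, merge its two nodes and $V(P)$ into one node. Deleting the links in $N[P]$, and at most one further link for each common neighbour of the two nodes, gives a smaller system. By minimality, the two nodes have more than $\Lambda-k^2\geq\Lambda/2$ common neighbours. Minimality also excludes isolated nodes. Hence the neighbours of a node of minimum degree induce a system with at most $2\Lambda$ nodes and minimum degree at least $\Lambda/2$.

In this system choose an induced subsystem, with $N$ nodes and $e$ links, that maximises $\sigma=e/N^{3/2}$. Then $\sigma\geq\sqrt{\Lambda/32}\geq\sqrt N/8$. From $e\leq N^2/2$ we get $N\geq4\sigma^2\geq\Lambda/8$. By maximality, the number of links leaving a set of $a\leq N/2$ nodes is at least
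\[
\sigma\bigl(N^{3/2}-a^{3/2}-(N-a)^{3/2}\bigr)\geq\sigma a\sqrt N\,(1-1/\sqrt2)\geq aN/32.\qedhere
\]
\end{claimproof}

Fix this system. Obtain $G_0$ from $G$ by replacing each $v\in K$ with $3k$ copies, each adjacent to the neighbours of $v$ outside $K$. Let $X$ be the set of copies, and let $m=|X|=6k^2$.

\begin{claim}\label{cl:contract}
One can discard at most $2m$ nodes and contract edges of $G_0$ inside nodes so that the resulting graph $G'$ has the following properties. Every undiscarded node is a single vertex, and there are $m$ disjoint $X$--$U$ paths for every set $U$ containing all undiscarded nodes.
\end{claim}
\begin{claimproof}
Consider any graph obtained from $G_0$ by contracting edges inside nodes. Call a vertex set \emph{small} if it meets at most $2m$ nodes.

Every separation $(A,B)$ of order at most $m$ has a small side. Indeed, at most $m$ nodes meet $A\cap B$, and we may assume that the number $a$ of nodes inside $A\setminus B$ is at most $N/2$. A link leaving these $a$ nodes either ends in a node that meets $A\cap B$ or has an internal vertex in $A\cap B$. Thus $aN/32\leq am+mk^2$, which gives $a\leq m$ for large $\kappa$.

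Call the graph \emph{good} if every separation $(A,B)$ with $X\subseteq A$ and $A$ small has order at least $m$. The graph $G_0$ is good. Otherwise, some copy of a vertex $v\in K$ lies in $A\setminus B$. Since every node has degree at least $N/32>2m$, some link joins two nodes disjoint from $A$, and one of its ends is a vertex $u\in S$. Then $((A\cap B)\setminus X)\cup(K\setminus\{v\})$ separates $u$ from $v$ in $G$. This set has fewer than $m+2k\leq8k^2$ vertices, a contradiction.

Let $G'$ be a good graph with as few vertices as possible. Call a separation $(A,B)$ of $G'$ \emph{tight} if $X\subseteq A$, the set $A$ is small, and the order is $m$. For instance, $(X,V(G'))$ is tight. If $(A,B)$ and $(A',B')$ are tight, then $(A\cap A',B\cup B')$ has order at least $m$. By submodularity, $(A\cup A',B\cap B')$ has order at most $m$. Its second side meets at least $N-4m>2m$ nodes, so its first side is small, and it is tight. Hence the union $A^*$ of the first sides of all tight separations is small.

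Suppose that a node contains an edge of $G'$. Contracting this edge destroys goodness, and a separation witnessing this lifts to a tight separation of $G'$ with both ends of the edge in the separator. So the node meets $A^*$. We discard the nodes that meet $A^*$; all others are single vertices. Finally, if $(A,B)$ had order less than $m$ with $X\subseteq A$ and $U\subseteq B$, then $B$ would not be small, so $A$ would be, contradicting goodness. Menger's theorem gives the paths.
\end{claimproof}

From now on we work in $G'$. Initially, all links between undiscarded nodes are \emph{live}. A link stops being live when we \emph{kill} it. Let $U$ always denote the set of undiscarded nodes and internal vertices of live links.

\begin{claim}\label{cl:ports}
After killing $\Oof(k^4)$ links, there are $m$ disjoint $X$--$U$ paths that all end in nodes.
\end{claim}
\begin{claimproof}
Suppose that we have $i<m$ disjoint $X$--$U$ paths whose last vertices form a set $I$ of nodes, and that no live link has both ends in $I$. By Claim~\ref{cl:contract} and the augmenting path form of Menger's theorem~\cite[Section~3.3]{Die}, there are $i+1$ disjoint $X$--$U$ paths whose last vertices form a set $I\cup\{y\}$.

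If $y$ is a node, add it to $I$. Otherwise $y$ is internal to a live link $P$, which has an end $z\notin I$. Extend the path from $y$ along $P$ to $z$, kill the links in $N[P]$, and add $z$ to $I$. The paths stay disjoint, because the others meet $U$ only in the old set $I$. In both cases, also kill all links that now have both ends in $I$. The paths again meet $U$ only in their last vertices, and the step killed at most $k^2+m$ links.
\end{claimproof}

Call the last vertices of these paths \emph{ports}. Each $v\in K$ owns the $3k$ ports reached from its copies. A port is \emph{worn} if more than $N/128$ of its links have been killed. An undiscarded node is \emph{free} if it is not a port and has not been used in the following procedure.

We go through the pairs of vertices of $K$. If both vertices own an unused port that is not worn, we join two such ports by a path of the system that has at most $2^{12}$ links, all live, and only free internal nodes. We call this path a \emph{route}. For each of its links $P$ we then kill all links in $N[P]$.

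We check that a route always exists. At any time, $\Oof(k^2)$ nodes are not free and $\Oof(k^4)$ links have been killed. By Claim~\ref{cl:dense}, for large $\kappa$ a port that is not worn has live links to at least $N/64$ free nodes. Moreover, a set of between $N/64$ and $N/2$ free nodes sends at least $N^2/2^{11}-\Oof(k^2N+k^4)\geq N^2/2^{12}$ live links to other free nodes. So it has at least $N/2^{11}$ such neighbours. Therefore each of the two ports reaches more than $N/2$ free nodes within $2^{10}+1$ steps, and the route exists.

At the end, only $\Oof(k^4/N)$ ports are worn, which is at most $k^2$ for large $\kappa$. So at least $k$ vertices of $K$ own at most $k$ worn ports each. These vertices never ran out of ports, and thus every two of them received a route. Each route, together with the two paths of Claim~\ref{cl:ports} leading to its ports, is connected in $G'$. These connected sets are pairwise disjoint. Undoing the contractions and identifying the copies gives $K_k\minor^tG$, a contradiction.
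\end{proof}

We now bound the overlap of fans from below. We use the congestion of an optimal flow as a metric, an idea taken from work on eigenvalue bounds~\cite{BLR,KLPT}.

\begin{lemma}\label{lem:overlap1}
There is an absolute constant $C_1\geq1$ such that the following holds. Let $B\subseteq S$ with $|B|=n\geq1$, and fix a $v$--$S$ fan with $d$ legs for each $v\in B$. If $nd\geq C_1k^2|S|$, then $\Phi_{k^2}(B)=\Omega(nd^2)$.
\end{lemma}
\begin{proof}
Put $\theta=k^2$ and $\Phi=\Phi_\theta(B)$. Let $H$ be the union of the fans. Let $\PP$ be the set of all paths in $H$ with distinct ends in $B$ and no internal vertex in $S$. Vertices of load one have degree two in $H$. Hence two distinct paths of $\PP$ that cross have a shared vertex in common.

A \emph{flow} is a function $f\colon\PP\to\mathbb{R}_{\geq0}$ in which the paths between any given pair of ends have total value at most $1$. Let $|f|=\sum_Pf(P)$. Define the \emph{weight} of a vertex by $u(x)=\sum_{P\ni x}f(P)$ if $x$ is shared, and $u(x)=0$ otherwise. Put $u(P)=\sum_{x\in V(P)}u(x)$.

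Choose a flow maximising $2\theta|f|-\sum_xu(x)^2$. Let $W$ be the graph on $B$ whose edges are the pairs of total value exactly $1$. The derivative of the objective with respect to $f(P)$ is $2\theta-2u(P)$. Hence:
\begin{itemize}
\item[(a)] if $f(P)>0$, then $u(P)\leq\theta$;
\item[(b)] if $u(P)<\theta$, then the ends of $P$ are adjacent in $W$.
\end{itemize}

Let $B'\subseteq B$, and let $f'$ be the restriction of $f$ to the paths with both ends in $B'$. Independently for each pair in $B'$, select at most one path between them, taking $P$ with probability $f'(P)$. By~(a), the expected number of crossing pairs is at most $\frac12\sum_Pf'(P)u(P)\leq\theta|f'|/2$. Lemma~\ref{lem:crossing} gives $|f'|\leq\kappa\theta|B'|+|f'|/2$. Consequently,
\begin{equation}\label{eq:flow}
|E(W[B'])|\leq2\kappa\theta|B'|\quad\text{for all }B'\subseteq B,\qquad
\sum_xu(x)^2=\sum_Pf(P)u(P)\leq2\kappa\theta^2n.
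\end{equation}

Let $Z=S\cup\{x:u(x)\geq\theta/4\}$. By~\eqref{eq:flow}, $|Z|\leq|S|+32\kappa n=\Oof(|S|)$. Follow each leg from its start until it reaches another vertex of $Z$ or its accumulated weight reaches $\theta/4$. Call the resulting path a \emph{stub}, and call its set of vertices outside $Z$ its \emph{body}. Every body has weight less than $\theta/2$. So by~(b), if the bodies of two stubs meet, then their starting vertices are adjacent in $W$.

Let $b(x)$ be the number of bodies containing $x$. By~\eqref{eq:flow}, cliques of $W$ have $\Oof(\theta)$ vertices, so $b(x)\leq\min\{\ell_B(x),\Oof(\theta)\}$. Thus
\begin{equation}\label{eq:bodies}
\sum_{x\text{ shared}}b(x)^2=\Oof(\Phi).
\end{equation}
A stub that does not end in $Z$ has a body of weight at least $\theta/4$. By the Cauchy--Schwarz inequality, there are at most $\frac4\theta\sum_xb(x)u(x)=\Oof(\sqrt{\Phi n})$ such stubs. If there are at least $nd/2$ of them, we are done.

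So assume that at least $nd/2$ stubs end in $Z$. At most two stubs have the same pair of ends, so we can keep at least $nd/4$ of them with distinct pairs. Put $s=32\kappa\theta$. Let $q_z$ be the number of kept stubs ending at $z\in Z$, and drop all those with $q_z<s$. If $C_1$ is large, then $s\leq d$ and $s|Z|\leq nd/8$. Hence at least $nd/8$ stubs remain.

Select each $z\in Z$ independently with probability $p_z=\min\{1,q_z/d\}$. Then select each remaining stub that ends at a selected vertex $z$ independently with probability $s/(dp_z)\leq1$. Let $R$ consist of $B$ and the selected vertices. In expectation, $|R|\leq2n$ and at least $sn/8=4\kappa\theta n$ stubs are selected. By Lemma~\ref{lem:crossing}, the expected number of selected crossing pairs is at least $2\kappa\theta^2n$.

On the other hand, by~\eqref{eq:bodies} there are only $\Oof(\Phi)$ crossing pairs of stubs. A pair of remaining stubs is selected with probability $(s/d)^2$, unless both end at the same vertex $z$ with $p_z<1$. In that case the probability is $s^2/(dq_z)$. The stubs ending at $z$ have distinct starting vertices, so by~\eqref{eq:flow} at most $2\kappa\theta q_z$ pairs of them cross. Therefore
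\[
2\kappa\theta^2n\leq\Oof(\Phi)\cdot s^2/d^2+2\kappa\theta s^2|Z|/d.
\]
The last term is $\Oof(\theta^3|S|/d)$, which is at most $\kappa\theta^2n$ for large $C_1$. It follows that $\Phi=\Omega(nd^2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key1}]
Let $\rho=c_1(d/k^2)\log(d/k^2)$ and $n=|S(d,\rho)|$. We may assume that $n>0$, and then $|S|>d$. Put $j_0=\lceil C_1k^2|S|/d\rceil=\Oof(k^2|S|/d)$. By Lemmas~\ref{lem:sampling} and~\ref{lem:overlap1}, for an absolute constant $c>0$ we have
\[
3k^2d\rho\geq cd^2\sum_{j_0\leq j\leq n}1/j\geq cd^2\log(n/j_0).
\]
With $c_1=c/6$, this gives $n\leq j_0\sqrt d/k=\Oof(k|S|/\sqrt d)$.
\end{proof}

\section{Short fans in almost embeddable graphs}

We turn to Lemma~\ref{lem:key2}. Let $g,w\geq1$. A graph is \emph{$(g,w)$-embeddable} if it is a union $G_0\cup G_1\cup\dots\cup G_b$ with $b\leq g$ that has the following properties.
\begin{itemize}
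\item $G_0$ is embedded in a surface of Euler genus at most $g$, and the \emph{vortices} $G_1,\dots,G_b$ are pairwise disjoint.
\item There are $b$ disjoint closed discs in the surface. The $i$th disc meets $G_0$ exactly in the vertices $x_1,\dots,x_p$ of $G_0\cap G_i$, which lie on its boundary in this order. We call them \emph{boundary vertices}.
\item $G_i$ has a path decomposition $(X_1,\dots,X_p)$ with $x_j\in X_j$ and $|X_j|\leq w$.
\end{itemize}
The following theorem is due to Grohe and Marx~\cite{GM} and builds on~\cite{RS16}. The polynomial bound comes from the work of Gorsky, Seweryn and Wiederrecht~\cite[Section~1]{GSW}; see also~\cite{EW}.

\begin{theorem}[\cite{GM,GSW}]\label{thm:structure}
There is $h=k^{\Oof(1)}$ such that every graph $G$ with $K_k\not\minor^tG$ has a tree decomposition of adhesion at most $h$ in which each torso either has at most $h$ vertices of degree larger than $h$, or becomes $(h,h)$-embeddable after deleting at most $h$ apex vertices.
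\end{theorem}

For a vertex $y$ of a vortex, let $I(y)=\{x_j:y\in X_j\}$. For any other vertex, let $I(y)=\{y\}$. A set $B$ is \emph{thin} if the sets $I(v)$ for $v\in B$ are pairwise disjoint. Interval graphs are perfect, so every set $A$ has a thin subset of size at least $|A|/w$.

The point of the next lemma is that for $n\geq g$ its conclusion depends on neither $g$ nor $w$. The proof combines Baker's layering~\cite{Bak} with the decomposition along a breadth-first forest used by Eppstein~\cite{Epp}.

\begin{lemma}\label{lem:overlap2}
There is an absolute constant $C_2\geq1$ such that the following holds. Let $G$ be $(g,w)$-embeddable, let $B\subseteq S\subseteq V(G)$ with $B$ thin and $|B|=n\geq1$, and fix a $v$--$S$ fan with $d$ legs for each $v\in B$. If $nd\geq C_2(|S|+(n+g)w)$, then
\[
\Phi_1(B)=\Omega\Bigl(\frac{n^2d^2}{n+g}\Bigr).
\]
\end{lemma}
\begin{proof}
Delete the edges that lie on no fan. Outside the vortices, delete the vertices that lie on no fan and suppress those of load one. Now at most $M:=\Phi_1(B)+|S|$ vertices lie outside the vortices. We shall prove that for every integer $t\geq1$,
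\begin{equation}\label{eq:area}
nd\leq\gamma\bigl((n+g)(t+w)+|S|+M/t\bigr),\qquad\text{where }\gamma=720.
\end{equation}

Obtain $H$ from $G_0$ by drawing, in each disc, the path $x_1\dots x_p$ and a new \emph{hub} adjacent to $x_1,\dots,x_p$. The \emph{roots} are the hubs and the vertices of $B$ outside the vortices. Partition $H$ into layers by distance from the set of roots. Boundary vertices lie in layer $1$, so some layer $\ell\in\{2,\dots,t+1\}$ has at most $M/t$ vertices. Delete from $G$ and $H$ all vertices of $H$ beyond this layer.

Let $Z$ consist of layer $\ell$ and the remaining vertices of $S$, so that $|Z|\leq|S|+M/t$. A leg meets layer $\ell$ before it meets a deleted vertex. By shortening the legs, we obtain a $v$--$Z$ fan with $d$ legs for each $v\in B$.

Let $F$ be a breadth-first forest of $H$ from the roots in which the parent of each boundary vertex is its hub. The \emph{root path} of a vertex is its path in $F$ to its root. It has at most $t+2$ vertices and contains at most one boundary vertex. If it contains one, its root is a hub. Hence a root path meets $I(y)$ for at most $t+2+w$ vertices $y$ of $G$, and at most one of these is in $B$.

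\begin{claim}\label{cl:dual}
There are a connected multigraph $D$, of maximum degree at most $3$ and cycle rank at most $n+2g$, and non-empty connected sets $D(y)\subseteq V(D)$ for $y\in V(G)$, with the following properties. If $yy'\in E(G)$, then $D(y)$ meets $D(y')$. Each node of $D$ lies in $D(y)$ for at most $3(t+2+w)$ vertices $y$, and at most three of these are in $B$.
\end{claim}
\begin{claimproof}
Add edges to make $H$ connected without increasing its Euler genus, and take a cellular embedding of Euler genus at most $g$. Add chords, allowing loops and parallel edges, until every facial walk has length at most $3$. Let $D$ be the dual multigraph without the edges dual to those of $F$. It is connected, since a forest does not separate a surface. As $F$ has at most $n+g$ components, Euler's formula gives $|E(D)|-|V(D)|+1\leq n+2g$.

For $x\in V(H)$, let $D_0(x)$ be the set of faces incident with $x$ or with a descendant of $x$ in $F$. Contract the subtree of $F$ rooted at $x$ and walk once around the resulting vertex. We visit exactly the faces in $D_0(x)$, and cross an edge of $F$ at most once. So $D_0(x)$ is connected in $D$. Also, $D_0(x)$ meets $D_0(x')$ whenever $xx'\in E(H)$.

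Put $D(y)=\bigcup_{x\in I(y)}D_0(x)$. This set is connected, because $I(y)$ is connected in $H$. If $yy'\in E(G)$, then $I(y)$ and $I(y')$ meet or are adjacent, so $D(y)$ meets $D(y')$. Finally, a face lies in $D(y)$ only if $I(y)$ meets the root path of one of its at most three vertices.
\end{claimproof}

Assign each $y\in Z$ to a node of $D(y)$, and fix a rooted spanning tree of $D$. Mark the ends of the edges outside this tree and the nodes assigned to vertices of $B$. Mark also at most $n+g$ nodes whose removal splits the tree into components with at most $|Z|/(n+g)$ assigned vertices each. These are found by repeatedly cutting off a lowest subtree that exceeds the bound.

Let $Y$ be the closure of the marked set under least common ancestors. Then $|Y|\leq10(n+g)$, and every component of $D-Y$ has at most two neighbours in $Y$. By Claim~\ref{cl:dual}, for some $v\in B$ the non-empty set $Y_v=D(v)\cap Y$ has at most $a:=30(n+g)/n$ nodes.

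Let $Q$ be the union of the at most $3a$ components of $D-Y$ adjacent to $Y_v$. Let $Y'$ consist of $Y_v$ and the neighbours of $Q$ in $Y$. Then $|Y'|\leq4a$, and $D(v)\subseteq Y_v\cup Q$ because $D(v)$ is connected.

Consider a leg of the fan of $v$. The union of the sets $D(y)$ over its vertices $y\neq v$ is connected and meets $D(v)$. By Claim~\ref{cl:dual}, this union meets $Y'$ for at most $12a(t+2+w)$ legs. For any other leg it lies inside $Q$, so the end of the leg is assigned to a node of $Q$. Hence
\[
d\leq12a(t+2+w)+3a|Z|/(n+g),
\]
which implies~\eqref{eq:area}.

Take $C_2=8\gamma$ and $t=\lfloor nd/(4\gamma(n+g))\rfloor$. Then $t\geq nd/(8\gamma(n+g))\geq1$, and~\eqref{eq:area} gives $\gamma M/t\geq nd/2$. So $M\geq n^2d^2/(16\gamma^2(n+g))$. The hypothesis also gives $|S|\leq n^2d^2/(64\gamma^2(n+g))$. Since $\Phi_1(B)=M-|S|$, the lemma follows.
\end{proof}

\begin{corollary}\label{cor:embeddable}
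There is an absolute constant $c_3>0$ such that $|S(d,c_3d\log d)|=\Oof(h^2|S|/\sqrt d)$ for every vertex set $S$ of an $(h,h)$-embeddable graph and every $d\geq1$.
\end{corollary}
\begin{proof}
We may assume that $|S|>d\geq4C_2h$. Let $A$ be a non-empty thin subset of $S(d,c_3d\log d)$, and put $j_0=\lceil h+2C_2|S|/d\rceil=\Oof(h|S|/d)$. Lemma~\ref{lem:overlap2} applies to every subset of $A$ of size $j\geq j_0$ and gives overlap at least $cjd^2$, for an absolute constant $c>0$. By Lemma~\ref{lem:sampling}, $3c_3\log d\geq c\log(|A|/j_0)$. With $c_3=c/6$ we get $|A|\leq j_0\sqrt d$. Passing to a thin subset loses a factor of at most $h$.
\end{proof}

It remains to pass from torsos to the whole graph. The legs of one fan may be spread over many torsos, but we show that this happens for only few vertices.

\begin{lemma}\label{lem:torsos}
Let $(T,\beta)$ be a tree decomposition of $G$ of adhesion at most $h$, where $h\geq1$. Let $S\subseteq V(G)$ and $d\geq4h^2$. There are a set of \emph{heavy} nodes $t$ and sets $S_t\subseteq\beta(t)$ with $|S_t|>\sqrt d$ and $\sum_t|S_t|\leq9h|S|$ such that all but $\Oof(h^2|S|/\sqrt d)$ vertices $v\in S$ have the following property. For each $v$--$S$ fan with $d$ legs, there is a $v$--$S_t$ fan in the torso at some heavy node $t$ that has at least $d/2$ legs and no greater total length.
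\end{lemma}
\begin{proof}
Assume that $S\neq\emptyset$. For each $v\in S$ choose a node $t_v$ with $v\in\beta(t_v)$, and let $T_0$ be the smallest subtree containing these nodes. Let $Y$ consist of the nodes $t_v$ and the nodes of degree at least $3$ in $T_0$, so that $|Y|\leq2|S|$. Delete from $T$ the at most $4|S|$ edges of $T_0$ that are incident with $Y$, and call the components \emph{parts}.

For a part $Q$, let $S_Q$ consist of the vertices $v$ with $t_v\in Q$ and of the adhesion sets of the deleted edges incident with $Q$. Then $\sum_Q|S_Q|\leq9h|S|$. Put $S^*=\bigcup_QS_Q$, and let $\beta(Q)$ be the union of the bags in $Q$. Then $S^*\cap\beta(Q)=S_Q$, and each vertex outside $S^*$ lies in only one set $\beta(Q)$.

Call $Q$ heavy if $|S_Q|>\sqrt d$. A part that avoids $Y$ is incident with two deleted edges, so it has $|S_Q|\leq2h$ and is not heavy. A heavy part therefore contains a unique node $t\in Y$, and all its deleted edges are incident with $t$. We declare $t$ heavy and put $S_t=S_Q\subseteq\beta(t)$.

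There are at most $9h|S|/\sqrt d$ heavy parts. After rooting $T$, a vertex that lies in $S_Q$ for two heavy parts lies in the adhesion set of the edge above one of them. So there are at most $9h^2|S|/\sqrt d$ such vertices. Moreover, at most $18h|S|/\sqrt d$ vertices lie in more than $\sqrt d/2$ of the sets $S_Q$.

Let $v\in S$ be of neither kind, and consider a $v$--$S$ fan with $d$ legs. Stop each leg at its first vertex in $S^*\setminus\{v\}$. It then lies in one set $\beta(Q)$ and has both ends in $S_Q$. At most $d/2$ legs belong to parts that are not heavy, and all others belong to the same heavy part. Omitting their vertices outside the bag of its heavy node gives the required fan in the torso.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key2}]
Take $h$ and the decomposition from Theorem~\ref{thm:structure}. Let $c_2=c_3/32$ and $\rho=c_2d\log d$. We may assume that $d\geq16h^2$, and we apply Lemma~\ref{lem:torsos}. Apart from $\Oof(h^2|S|/\sqrt d)$ exceptions, each $v\in S(d,\rho)$ has a $v$--$S_t$ fan in the torso at a heavy node $t$, with at least $d/2$ legs and total length at most $d\rho$.

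We count these vertices for a fixed $t$. If the torso has at most $h$ vertices of degree larger than $h$, there are at most $h$ of them. Otherwise, suppose that $v$ is not an apex vertex, and delete the at most $h$ legs that meet an apex vertex. At least $d'=\lceil d/4\rceil$ legs remain, and their average length is at most $4\rho\leq c_3d'\log d'$. So Corollary~\ref{cor:embeddable} applies. In both cases the count is at most $h+\Oof(h^2|S_t|/\sqrt d)=\Oof(h^2|S_t|/\sqrt d)$. Summing over the heavy nodes proves the lemma.
\end{proof}

\section{Lower bounds and graphs on surfaces}

For $g\geq1$, put $\psi_g(d)=d\log(1+d/g)$. We show that this is the length needed for fans with $d$ legs on a surface of Euler genus $g$. In the planar case, the following construction recovers the lower bound of Dvo\v{r}\'ak and Siebertz~\cite{NPW}. Let $\mathcal{F}$ be the class of planar graphs that have an embedding with all vertices of degree at least $4$ on one face.

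\begin{lemma}\label{lem:lower}
For all $d,g\geq1$ there is a graph $G$ of Euler genus at most $g$ with $\adm_r(G)\geq d$ for some $r=\Oof(1+\psi_g(d))$. There is also a graph $G\in\mathcal{F}$ with $\adm_r(G)\geq d$ for some $r=\Oof(d\log(d+1))$.
\end{lemma}
\begin{proof}
We may assume that $d=4^p$ with $p\geq1$. A \emph{switch of width $w$} is a $5w\times5w$ grid with a pendant vertex attached to each vertex of the top row. The first $4w$ pendant vertices are \emph{inputs}, and the last $w$ are \emph{outputs}. Using nested paths, any set of inputs can be joined to any equally large set of outputs by disjoint paths of length $\Oof(w)$.

Fix an integer $q$ with $0\leq q\leq3p$. Put $m=\min\{p,q\}$ and $w_j=\min\{d,2^{q-j}\}$ for $1\leq j\leq m$. Take an auxiliary forest of $2d/4^m$ complete $4$-ary trees of height $m$. For each node $x$ of the forest, create vertices $(x,1),\dots,(x,d)$.

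If $x$ is a leaf, add a \emph{source} adjacent to these $d$ vertices. If $x$ has height $j\geq1$, divide $\{1,\dots,d\}$ into intervals of size $w_j$, and add a switch of width $w_j$ for each interval $I$. Its inputs are the vertices $(y,i)$ with $y$ a child of $x$ and $i\in I$, in lexicographic order. Its outputs are the vertices $(x,i)$ with $i\in I$, in order. Finally, for each $i$, identify the vertices $(x,i)$ of all roots $x$ to one vertex $z_i$.

Let $S$ be the set of sources. Given a leaf $y$, choose distinct leaves $y_1,\dots,y_d$ outside its tree. Mark $(x,i)$ whenever the subtree of $x$ contains $y$ or $y_i$. Every switch has equally many marked inputs and outputs, and we join them by disjoint paths. Together these paths form a fan from the source of $y$, through $z_1,\dots,z_d$, to the sources of $y_1,\dots,y_d$. Hence $\adm_r(G)\geq d$ for some $r=\Oof(1+\sum_jw_j)$.

To bound the genus, we form a \emph{skeleton}. Its vertices are the sources, the switches and, if $q<p$, the vertices $z_i$. It has one edge for each bundle of parallel connections between two of these objects. If $q\geq p$, there are only two trees, and corresponding top switches are joined by a bundle through the vertices $z_i$. Every bundle attaches consecutively at both ends. Replacing the vertices of the skeleton by discs and its edges by possibly twisted bands shows that the Euler genus of $G$ is at most the cycle rank of the skeleton.

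For $q=3p$, the skeleton is a tree whose leaves are the sources, and $r=\Oof(d\log d)$. So $G$ is planar with all sources on one face. Splitting each switch vertex of degree $4$ into two adjacent vertices of degree $3$ at most doubles the lengths. This proves the second assertion.

In general, put $j_0=\max\{0,q-2p\}$. Nodes of height between $1$ and $j_0$ have a single switch, and the bundles entering it from below are bridges of the skeleton. At height $j>j_0$ there are $2d^22^{-q-j}$ switches, each entered by four bundles from below. At the top there are at most $2d^22^{-q-m}$ further bundles. Thus the Euler genus is at most $10d^22^{-q-j_0}$.

Choose the least $q$ for which this is at most $g$, or $q=3p$ if there is none. If $q=0$, then $r=\Oof(1)$. Otherwise, $2^{q+j_0}=\Oof(d^2/g)$ by the choice of $q$. If $q\leq2p$, then $\sum_jw_j\leq2^q=\Oof(\min\{d,d^2/g\})$. If $q>2p$, then $4\leq4^{j_0}=\Oof(d/g)$ and $\sum_jw_j\leq(j_0+1)d$. In both cases $\sum_jw_j=\Oof(\psi_g(d))$.
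\end{proof}

\begin{theorem}\label{thm:genus}
For all $g,r\geq1$, the maximum $r$-admissibility of a graph of Euler genus at most $g$ is
\[
\Theta\Bigl(\sqrt{gr}+\frac{r}{\log(2+r/g)}\Bigr).
\]
Every such graph has one order that attains the upper bound for all $r$.
\end{theorem}
\begin{proof}
Up to a constant factor, the displayed quantity is the solution $d$ of $\psi_g(d)=r$. Since $\psi_g(d)/d$ is increasing, changing $r$ by a constant factor changes this solution by at most the same factor. So the lower bound follows from Lemma~\ref{lem:lower} when $r$ exceeds a constant. For smaller $r$, take a complete graph on $\Omega(\sqrt g)$ vertices.

For the upper bound, note that the graph is $(g,1)$-embeddable without vortices, so every set is thin. We claim that for a small absolute constant $c>0$ and all $S$ and $d$,
\begin{equation}\label{eq:genus}
n:=|S(d,c\psi_g(d))|\leq\bigl(d+|S|/\sqrt d\,\bigr)/10.
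\end{equation}
Let $C'$ be a large constant. If $d\leq C'\sqrt g$, then $c\psi_g(d)\leq cC'^2<1$ and $n=0$. Also $n=0$ if $d\geq|S|$. So let $C'\sqrt g<d<|S|$, and suppose that~\eqref{eq:genus} fails.

Put $j_0=\lceil2C_2(|S|+g)/d\rceil$. For large $C'$ we have $j_0\leq n/2$ and $d\geq2C_2$, and Lemma~\ref{lem:overlap2} applies to all subsets of size at least $j_0$. Lemma~\ref{lem:sampling} gives
\[
c\psi_g(d)=\Omega\Bigl(d\sum_{j=j_0}^n\frac1{j+g}\Bigr)=\Omega\Bigl(d\log\Bigl(1+\frac{n-j_0}{j_0+g}\Bigr)\Bigr).
\]
Here $n-j_0=\Omega(d+|S|/\sqrt d)$ and $j_0+g=\Oof(g+|S|/d)$, so the fraction is $\Omega(\min\{d/g,\sqrt d\})$. The right-hand side is therefore $\Omega(\psi_g(d))$, with a constant independent of $c$. This is a contradiction for small $c$.

For $S\neq\emptyset$, the bounds~\eqref{eq:genus} for the powers of two $d<|S|$ add up to less than $|S|$. So some $v\in S$ lies in none of these sets. We put $v$ last and repeat. If $v$ has a $v$--$S$ fan with $D\geq1$ legs of length at most $r$, then $r>c\psi_g(D/2)$, which is the required bound.
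\end{proof}

We can now say in what sense Theorem~\ref{thm:main} is optimal.

\begin{corollary}\label{cor:optimal}
For all $k\geq5$ and $r\geq1$ there is a graph $G$ with $K_k\not\minor^tG$ and
\[
\adm_r(G)=\Omega\Bigl(k^2+\frac{r}{\log(2+r/k^2)}\Bigr).
\]
Thus neither factor of the bound $k^2\cdot r/\log(r+1)$ can be asymptotically improved. Moreover, no bound of the form $\Oof(k^{2+o(1)}+r/\log(r+1))$ holds, even if the order may depend on $r$.
\end{corollary}
\begin{proof}
A subdivision of $K_k$ in a bipartite graph needs a subdividing vertex for each pair of branch vertices on the same side, so it has more than $k^2/4$ vertices. Hence $K_{s,s}$ with $s=\lfloor k^2/8\rfloor$ gives the first term. The Euler genus of $K_k$ is at least $(k-3)(k-4)/6$. So the second term follows from Theorem~\ref{thm:genus} for $k\geq7$, and from the planar graphs of Lemma~\ref{lem:lower} for $k\in\{5,6\}$.

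For the last assertion, write the proposed additive term as $k^2\omega$ with $\omega=k^{o(1)}$. We may assume that $\omega\to\infty$. For $r=\lceil k^2\omega^2\rceil$ the lower bound is $\Omega(r/\log\omega)$, while both proposed terms are $o(r/\log\omega)$.
\end{proof}

Finally, we consider arbitrary classes closed under topological minors. We use the following special case of a theorem of Dvo\v{r}\'ak, as stated by Wollan and Wood~\cite[Theorem~11]{WW}.

\begin{theorem}[Dvo\v{r}\'ak~\cite{Dv12}]\label{thm:dvorak}
For every $H\in\mathcal{F}$ there is $h$ such that every graph $G$ with $H\not\minor^tG$ has a tree decomposition in which each torso has at most $h$ vertices of degree larger than $h$.
\end{theorem}

\begin{corollary}\label{cor:dichotomy}
Let $\CCC$ be a class closed under topological minors that does not contain all graphs. If $\mathcal{F}\subseteq\CCC$, then $\max_{G\in\CCC}\adm_r(G)=\Theta(r/\log r)$ for all sufficiently large $r$, with constants independent of $\CCC$. Otherwise, $\adm_r$ is bounded on $\CCC$ independently of $r$. In both cases the upper bound is attained by uniform orders.
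\end{corollary}
\begin{proof}
The first case follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:lower}. In the second case, apply Theorem~\ref{thm:dvorak}. Cliques in the torsos have at most $h+1$ vertices, so after increasing $h$ the adhesion is at most $h$. By Lemma~\ref{lem:torsos}, only $\Oof(h^2|S|/\sqrt d)$ vertices $v$ of any set $S$ have a $v$--$S$ fan with $d\geq4h^2$ legs, whatever their lengths. For $d$ large in terms of $h$, every non-empty $S$ thus has a vertex with no such fan, which we put last.
\end{proof}

\section{Conclusions}

We have shown that $k^2\cdot r/\log r$ is the optimal bound of product form on the $r$-admissibility of graphs with no subdivision of $K_k$, and that one order attains it for all $r$. We have also shown that the maximum is $\Theta(r/\log r)$, with absolute constants, once $r$ exceeds a polynomial in $k$.

We have not determined the maximum when $r$ is large but smaller than this polynomial. The exponent in our additive term is inherited from the structure theorem and is very large, while Corollary~\ref{cor:optimal} only shows that it must exceed $2$. We conjecture that for every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that $C_\varepsilon(k^{2+\varepsilon}+r/\log(r+1))$ is a valid bound. Theorem~\ref{thm:genus} confirms this for graphs of Euler genus $\Oof(k^2)$.

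\begin{thebibliography}{99}
\small
\bibitem{Bak} B.~S. Baker. Approximation algorithms for NP-complete problems on planar graphs. \emph{J. ACM} 41, 1994.
\bibitem{BLR} P.~Biswal, J.~R. Lee, and S.~Rao. Eigenvalue bounds, spectral partitioning, and metrical deformations via flows. \emph{J. ACM} 57, 2010.
\bibitem{BT} B.~Bollob\'as and A.~Thomason. Proof of a conjecture of Mader, Erd\H{o}s and Hajnal on topological complete subgraphs. \emph{European J. Combin.} 19, 1998.
\bibitem{CS} K.~L. Clarkson and P.~W. Shor. Applications of random sampling in computational geometry, II. \emph{Discrete Comput. Geom.} 4, 1989.
\bibitem{Die} R.~Diestel. \emph{Graph Theory}. Springer, 5th edition, 2017.
\bibitem{Dv12} Z.~Dvo\v{r}\'ak. A stronger structure theorem for excluded topological minors. arXiv:1209.0129.
\bibitem{Dv13} Z.~Dvo\v{r}\'ak. Constant-factor approximation of the domination number in sparse graphs. \emph{European J. Combin.} 34, 2013.
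\bibitem{Epp} D.~Eppstein. Diameter and treewidth in minor-closed graph families. \emph{Algorithmica} 27, 2000.
\bibitem{EW} J.~Erde and D.~Wei{\ss}auer. A short derivation of the structure theorem for graphs with excluded topological minors. arXiv:1807.01119.
\bibitem{GSW} M.~Gorsky, M.~T. Seweryn, and S.~Wiederrecht. Polynomial bounds for the Graph Minor Structure Theorem. arXiv:2504.02532.
\bibitem{GKRSS} M.~Grohe, S.~Kreutzer, R.~Rabinovich, S.~Siebertz, and K.~Stavropoulos. Colouring and covering nowhere dense graphs. arXiv:1602.05926.
\bibitem{GM} M.~Grohe and D.~Marx. Structure theorem and isomorphism test for graphs with excluded topological subgraphs. \emph{SIAM J. Comput.} 44, 2015.
\bibitem{HK} J.~van den Heuvel and H.~A. Kierstead. Uniform orderings for generalized coloring numbers. arXiv:1907.12149.
\bibitem{HOQRS} J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich, and S.~Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. arXiv:1602.09052.
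\bibitem{KLPT} J.~A. Kelner, J.~R. Lee, G.~N. Price, and S.-H. Teng. Metric uniformization and spectral bounds for graphs. \emph{Geom. Funct. Anal.} 21, 2011.
\bibitem{KY} H.~A. Kierstead and D.~Yang. Orderings on graphs and game coloring number. \emph{Order} 20, 2003.
\bibitem{KS} J.~Koml\'os and E.~Szemer\'edi. Topological cliques in graphs II. \emph{Combin. Probab. Comput.} 5, 1996.
\bibitem{KPRS} S.~Kreutzer, M.~Pilipczuk, R.~Rabinovich, and S.~Siebertz. The generalised colouring numbers on classes of bounded expansion. \emph{MFCS 2016}. arXiv:1606.08972.
\bibitem{Mad} W.~Mader. Homomorphies\"atze f\"ur Graphen. \emph{Math. Ann.} 178, 1968.
\bibitem{NPW} J.~Nederlof, M.~Pilipczuk, and K.~W\k{e}grzycki. Bounding generalized coloring numbers of planar graphs using coin models. \emph{Electron. J. Combin.} 30(3), P3.33, 2023.
\bibitem{RS13} N.~Robertson and P.~D. Seymour. Graph minors XIII. The disjoint paths problem. \emph{J. Combin. Theory Ser. B} 63, 1995.
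\bibitem{RS16} N.~Robertson and P.~D. Seymour. Graph minors XVI. Excluding a non-planar graph. \emph{J. Combin. Theory Ser. B} 89, 2003.
\bibitem{Sie} S.~Siebertz. On the generalized coloring numbers. arXiv:2501.08698.
\bibitem{SCN} \emph{Strong coloring numbers and shallow minors}. Preprint, arXiv:2612.20039, 2026.
\bibitem{Wei} D.~Wei{\ss}auer. On the block number of graphs. arXiv:1702.04245.
\bibitem{WW} P.~Wollan and D.~R. Wood. Nonrepetitive colourings of graphs excluding a fixed immersion or topological minor. arXiv:1701.07425.
\bibitem{Zhu} X.~Zhu. Colouring graphs with bounded generalized colouring number. \emph{Discrete Math.} 309, 2009.
\end{thebibliography}

\end{document}
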